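\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\CRB}{\mathrm{CRB}}\renewcommand{\a}{\mathbf a}
\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Support Recovery of Atomic Line Spectral Estimation at Any Dynamic Range:\\ The Exact Trade-off between Resolution and Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Li and Tang proved that weighted atomic norm regularization finds the correct number of frequencies from $2n+1$ noisy samples and locates them within a logarithmic factor of the Cram\'er--Rao bound (CRB). They assumed a separation of $2.5009/n$ and a small dynamic range. We remove the dynamic range from both the hypotheses and the error bounds, and lower the separation to $1.5/n$. We then determine when the logarithm can be removed. At separation $\Delta$, every choice of weights and regularization parameter inflates the CRB by a factor of at least $c\,e^{-4\pi n\Delta}\log n$, and the exponent $4\pi$ is sharp. If $n\Delta\sim\kappa\log\log n$, the smallest possible inflation diverges for $\kappa\le 1/(4\pi)$, and otherwise converges to an explicit limit defined by an elliptic integral. If $n\Delta/\log\log n\to\infty$, the convex program attains the CRB with constant one, and for $n^{o(1)}$ sinusoids it does so down to the exact detection threshold.

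\bigskip\noindent\emph{Keywords:} atomic norm, line spectral estimation, support recovery, Cram\'er--Rao bound, window design
\end{abstract}

\section{Introduction}
Line spectral estimation is the task of recovering the frequencies $f_j\in\R/\mathbb Z$ and the amplitudes $c_j\in\C$ from the samples
\begin{equation}\label{model}
y(t)=\sum_{j=1}^k c_je^{2\pi if_jt}+w(t),\qquad t=-n,\dots,n,
\end{equation}
where the $w(t)$ are independent circular complex Gaussians with $\E|w(t)|^2=\sigma^2$. Atomic norm regularization approaches it with a convex program that is not told $k$. Put
\[
\gamma_0=\sigma\sqrt{\log n/n},\qquad c_{\min}=\min_j|c_j|,\qquad B^\star=\max_j|c_j|/c_{\min}.
\]
Li and Tang \cite[Theorem 2.1]{LT} showed that the program returns exactly $k$ frequencies if the true ones are $2.5009/n$ apart and $c_{\min}\ge10^7B^{\star2}\gamma_0$. At best tuning, their bound on the error in $f_j$ is of order $B^\star\gamma_0/(n|c_j|)$. The guarantee is therefore lost when a single sinusoid becomes very strong. Even for $B^\star=1$, the squared error bound exceeds the CRB by a factor $\log n$. We show that the first limitation can be removed, and that the second is a property of the estimator whose size can be computed. Formal statements are given in Section~\ref{sec:model}.

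\begin{theorem}[Informal]
If the separation $\Delta$ is at least $1.5/n$ and $c_{\min}\ge C\gamma_0$, then with high probability weighted atomic norm regularization returns exactly $k$ frequencies, with errors $O(\gamma_0/(n|c_j|))$, whatever the dynamic range. Suitable weights make the squared error $O(\CRB)$ if $n\Delta$ exceeds $\frac1{4\pi}\log\log n$ by a fixed factor. No weights do so if $n\Delta\le\frac1{4\pi}\log\log n$.
\end{theorem}

\begin{table}[h]\centering
\begin{tabular}{llll}\toprule
\textbf{Result}&\textbf{Separation $n\Delta$}&\textbf{Smallest amplitude}&\textbf{Squared error / CRB}\\\midrule
Li--Tang \cite{LT}&$2.5009$&$10^7B^{\star2}\gamma_0$&$O(B^{\star2}\log n)$\\
Theorem \ref{thm:fixed}&$1.5$&$16000\,\gamma_0$&$O(\log n)$, optimal order\\
Theorem \ref{thm:trade}&$\kappa\log\log n$, $\kappa>1/(4\pi)$&$C_\kappa\gamma_0$&$b_\kappa^{-3}+o(1)$, optimal\\
Theorem \ref{thm:eff}, $k=n^{o(1)}$&$\gg\log\log n$&$(1+\epsilon)\gamma_0/\sqrt2$, optimal&$1+o(1)$\\\bottomrule
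\end{tabular}
\caption{Guarantees for exact support recovery. In the last column, ``optimal'' means over all weights and regularization parameters, and the squared error is measured as in Section~\ref{sec:model}.}
\end{table}

\section{Signal Model and Atomic Norm Regularization}\label{sec:model}
Let $N=2n+1$. The separation of a signal is the least wrap-around distance between two of its frequencies. A \emph{window} is a nonzero sequence $z(t)\ge0$, $|t|\le n$. For $\lambda>0$ we consider the program
\begin{equation}\label{prog}
\operatorname*{minimize}_{\mu}\quad\frac12\sum_{t=-n}^nz(t)\Big|y(t)-\int e^{2\pi ift}\,d\mu(f)\Big|^2+\lambda\|\mu\|_{\rm TV}
\end{equation}
over complex measures on $\R/\mathbb Z$. This is the weighted atomic norm program of \cite{LT}, written in terms of the atomic decomposition. That paper takes $n=2M$ and the \emph{Jackson window}, defined by $\sum_tz(t)e^{2\pi ift}=[\sin(\pi Mf)/(M\sin\pi f)]^4$. We also use the \emph{Hann window} $z(t)=\frac1{n+1}\cos^2\frac{\pi t}{2(n+1)}$.

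\begin{theorem}\label{thm:fixed}
Suppose that either
\begin{enumerate}
\item[(a)] $z$ is the Hann window, $n\ge14$, and the separation is at least $1.5/n$; or
\item[(b)] $z$ is the Jackson window, $n\ge130$, and the separation is at least $2.5/n$.
\end{enumerate}
Let $\lambda\ge320\gamma_0$ and $c_{\min}\ge50\lambda$. With probability at least $1-n^{-2}$, the minimizer of \eqref{prog} is unique and has exactly $k$ atoms $\hat c_j\delta_{\hat f_j}$, which can be labelled so that
\[
\max_j|c_j|\,|\hat f_j-f_j|\le0.075\,\lambda/n,\qquad\max_j|\hat c_j-c_j|\le1.07\,\lambda .
\]
\end{theorem}

Case (b) contains the theorem of \cite{LT}. There, $\lambda=0.646X^\star\gamma_0$ with $X^\star\ge10^4B^\star$ and $c_{\min}\ge10^3X^\star B^\star\gamma_0$, and the two bounds are $0.4(X^\star+35.2)\gamma_0/n$ and $(X^\star+35.2)\gamma_0$.

We next measure precision. The Cram\'er--Rao bound for the frequency of the $j$th sinusoid, observed alone, is \cite{RB}
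\[
\CRB_j=\frac{\sigma^2}{8\pi^2|c_j|^2\|t\|^2},\qquad\text{where }\|t\|^2=\sum_{t=-n}^nt^2 .
\]
The presence of other sinusoids can only increase the bound. Let $p_0\approx0.954$ be the probability that a standard normal variable lies in $[-2,2]$. Fix $0<\Delta<1/2$ and $a>0$. We say that $(z,\lambda)$ has \emph{inflation at most $V$} if the following holds for every signal with $k\ge0$ frequencies, separation at least $\Delta$ and $c_{\min}\ge a$, and for every $j$:
\begin{quote}
with probability at least $p_0$, the minimizer of \eqref{prog} is unique, has exactly $k$ atoms, and (if $k\ge1$) has an atom within $2\sqrt{V\,\CRB_j}$ of $f_j$.
\end{quote}
An unbiased Gaussian estimate of variance $V\,\CRB_j$ would meet the last requirement exactly. Let $V_n(\Delta,a)$ be the infimum of such $V$ over all windows $z$ and all $\lambda>0$.

The elliptic integral
\[
\Theta(b)=\int_b^1\sqrt{\frac{s^2-b^2}{1-s^2}}\,ds
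\]
decreases continuously and strictly from $\Theta(0)=1$ to $\Theta(1)=0$. For $\kappa\in[\frac1{4\pi},\infty]$, define $b_\kappa\in[0,1]$ by $\Theta(b_\kappa)=\frac1{4\pi\kappa}$.

\begin{theorem}\label{thm:trade}
(i) There is an absolute constant $c>0$ such that, for all $n\ge2$, $\Delta$ and $a$,
\[
V_n(\Delta,a)\ge\max\{1,\ c\,e^{-4\pi n\Delta}\log n\}.
\]
For every $\epsilon\in(0,1)$ there is $C_\epsilon$ such that, whenever $n\ge C_\epsilon$, $\Delta\ge1.5/n$ and $a\ge C_\epsilon\gamma_0$,
\[
V_n(\Delta,a)\le C_\epsilon\big(1+e^{-(4\pi-\epsilon)n\Delta}\log n\big).
\]
(ii) Let $n\Delta_n/\log\log n\to\kappa\in[0,\infty]$. If $\kappa\le\frac1{4\pi}$, then $V_n(\Delta_n,a_n)\to\infty$ for every sequence $a_n$. If $\kappa>\frac1{4\pi}$, there is $C_\kappa$ such that, for every sequence $a_n\ge C_\kappa\gamma_0$,
\[
V_n(\Delta_n,a_n)\longrightarrow b_\kappa^{-3}.
\]
\end{theorem}

The lower bounds use at most two sinusoids, of equal and arbitrarily large strength. When $n\Delta\to\infty$, the CRB for two sinusoids is asymptotic to $\CRB_j$, so the choice of benchmark does not affect (ii). Part (i) shows that the logarithm in \cite{LT} and in Theorem~\ref{thm:fixed} cannot be removed at any fixed value of $n\Delta$. For $\kappa=\infty$, the amplitude condition can be made sharp as well.

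\begin{theorem}\label{thm:eff}
Let $n\Delta_n/\log\log n\to\infty$, $\log k_n=o(\log n)$ and $\epsilon\in(0,1)$. Put $\lambda=(1+\epsilon)\sigma\sqrt{\log n/N}$. There are windows such that, uniformly over $j$ and over signals with $k\le k_n$, separation at least $\Delta_n$ and $c_{\min}\ge(1+2\epsilon)\sigma\sqrt{\log n/N}$, the minimizer of \eqref{prog} is unique and has exactly $k$ atoms with probability tending to one, and
\[
(\hat f_j-f_j)/\sqrt{\CRB_j}\longrightarrow\mathcal N(0,1)\quad\text{in distribution}.
\]
In contrast, no procedure can consistently distinguish $k=0$ from $k=1$ with an unknown frequency and $|c_1|=(1-\epsilon)\sigma\sqrt{\log n/N}$.
\end{theorem}

Three limitations should be stated. We do not claim that the constant $1.5$ is optimal. The lower bounds concern the program \eqref{prog} with deterministic $(z,\lambda)$, and not procedures that refit its output. Finally, $\log\log n$ grows so slowly that the transition in Theorem~\ref{thm:trade}(ii) should be read as an asymptotic statement.

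\section{Prior Art and Inspirations}
Without noise, total variation minimization is exact at separation $2/n$ \cite{CF} and, for $n\ge10^3$, at $1.26/n$ \cite{F}. It can fail at $1/n$ \cite{FD}. With noise, the program \eqref{prog} was analysed as a denoiser in \cite{BTR,TBR}, but those results allow spurious atoms.

Exact recovery of the number of atoms was established by Duval and Peyr\'e \cite{DP}, for small noise and under a non-degenerate source condition. The closest work to ours is \cite{LT}, described above. Poon, Keriven and Peyr\'e \cite{PKP} gave quantitative support stability for general kernels, with a noise tolerance that depends on $k$ and on the ratio of the amplitudes. Ferreira Da Costa and Chi \cite{FC} found kernel-dependent separation constants for two close spikes in the small-noise limit. For subspace methods, errors matching the CRB up to logarithms are proved in \cite{DELZ} for ESPRIT, and in \cite{FLL} for Gradient-MUSIC at separation $4/(n+1)$. We know of no earlier result that determines the efficiency of \eqref{prog}.

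Several of our tools are borrowed. The primal-dual witness method is due to Wainwright \cite{W} and was brought to this problem in \cite{LT}. Brouwer's theorem was used for such a construction in \cite{RWRY}. The division into near and far regions comes from \cite{CF}. A conflict between consistent selection and efficient estimation is known for the finite-dimensional lasso \cite{Z}. The trade-off between the main lobe and the sidelobes of a window is classical \cite{D,H}, and elliptic integrals like $\Theta$ appear in Slepian's asymptotics for prolate spheroidal functions \cite{S}.

\section{Proof by Primal-Dual Witness Construction}
We begin with the standard optimality condition (compare \cite[Proposition 4.1]{LT}).

\begin{proposition}\label{prop:kkt}
Let $\hat\mu=\sum_{j=1}^k\hat c_j\delta_{\hat f_j}$ have distinct atoms and nonzero coefficients. Put $\hat x(t)=\sum_j\hat c_je^{2\pi i\hat f_jt}$ and
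\[
Q(f)=\lambda^{-1}\sum_tz(t)\big(y(t)-\hat x(t)\big)e^{-2\pi ift}.
\]
Then $\hat\mu$ solves \eqref{prog} if and only if $|Q|\le1$ and $Q(\hat f_j)=\sign\hat c_j$ for all $j$. If moreover $|Q|<1$ off $\{\hat f_j\}$ and $z$ is positive on $k$ consecutive integers, then $\hat\mu$ is the only solution.
\end{proposition}
\begin{proof}
The first assertion is the subgradient condition. By strict convexity, all solutions have the same $z\hat x$, and hence the same $Q$. They are therefore supported on $\{\hat f_j\}$, and a Vandermonde system determines their coefficients.
\end{proof}

\subsection{Proof Outline}
The amplitude $c_j$ affects $Q$ only through $\hat c_j-c_j$ and $c_j(\hat f_j-f_j)$. We confine these quantities to a box of size $O(\lambda)$, so that a strong sinusoid disturbs its neighbours no more than a weak one. Brouwer's theorem gives a stationary point in the box. We then check that $|Q|<1$ elsewhere, and Proposition~\ref{prop:kkt} gives uniqueness.

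Apart from the Jackson window, all windows in this section have the form $z(t)=\phi(t/m)/m$ with $m=n+1$. Here the \emph{profile} $\phi$ is a continuous even probability density supported in $[-1,1]$, whose kernel $H(u)=\int\phi(s)\cos(us)\,ds$ is $O(u^{-2})$. We use the variable $u=2\pi mf$, and extend the pairs $(c_j,u_j)$ with period $2\pi m$ to the real line. By Poisson summation,
\[
\sum_tz(t)y(t)e^{-iut/m}=\sum_jc_jH(u-u_j)+W(u),\qquad W(u)=\sum_tz(t)w(t)e^{-iut/m}.
\]
For the Jackson window we take $m=n$ and $\phi=\sum_tz(t)\delta_{t/n}$. Then $H$ is itself periodic, and the same formula holds with the sum over the $k$ points of the circle.

Let $\omega=\sup|W|$. Bernstein's inequality gives $|W^{(l)}|\le\omega$ for all $l$. Write $\tau=\int s^2\phi$ and $\tau_4=\int s^4\phi$, so that $\tau_4\le\tau\le1$. From the definition of $H$,
\begin{equation}\label{taylor}
\begin{gathered}
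1-\tfrac{\tau v^2}2\le H(v)\le1-\tfrac{\tau v^2}2+\tfrac{\tau_4v^4}{24},\qquad |H''|\le\tau,\qquad|H'''(v)|\le\tau_4|v|,\\
H'(v)=-\tau v(1-\iota(v))\quad\text{with}\quad0\le\iota(v)\le v^2/6 .
\end{gathered}
\end{equation}

\subsection{A Formal Proof: Applying Brouwer's Fixed Point Theorem}
\subsubsection{Construction Process}
Dividing $y$ by $\lambda$, we may assume $\lambda=1$. Fix $r>0$, put
\[
A=1+r,\qquad B=r/\tau,
\]
and assume that $c_{\min}>A$ and $c_{\min}\ge100B$. Write $\hat c_j=c_j-d_j$ and $\hat u_j=u_j+h_j$. Let $\mathcal K$ be the compact convex set on which $|d_j|\le A$ and $|c_j||h_j|\le B$ for $j=1,\dots,k$. On $\mathcal K$ we have $|h_j|\le0.01$. Define
\begin{equation}\label{Dj}
D_j(u)=c_jH(u-u_j)-\hat c_jH(u-\hat u_j)=d_jH(u-\hat u_j)+c_j\int_{u_j}^{\hat u_j}H'(u-\xi)\,d\xi
\end{equation}
and $E_j=W+\sum_{i\ne j}D_i$. Then $Q=D_j+E_j$ for every $j$.

Suppose the $u_j$ are $R$-separated, and let $R'\le R-0.02$. Let $u_j$ be a true point nearest to $u$, and put $v=u-\hat u_j$ and $v_*=\min(|v|,R'/2)$. The segments joining $u_i$ to $\hat u_i$, $i\ne j$, lie at distances at least $R'-v_*,2R'-v_*,\dots$ on one side of $u$, and at least $R'+v_*,2R'+v_*,\dots$ on the other. If a decreasing function $\bar H$ dominates $|H^{(l)}|$ and $|H^{(l+1)}|$ on $[R'-v_*,\infty)$, then \eqref{Dj} gives
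\begin{equation}\label{inter}
|E_j^{(l)}(u)-W^{(l)}(u)|\le(A+B)S(v_*),\qquad S(v)=\sum_{i\ge1}\big[\bar H(iR'-v)+\bar H(iR'+v)\big].
\end{equation}
This bound does not involve the amplitudes.

\begin{lemma}[The Fixed Point]\label{lem:fix}
Suppose that $|E_j(\hat u_j)|\le0.99r$ and $|E_j'(\hat u_j)|\le0.99r$ for all $j$, at every point of $\mathcal K$. Then there is a point of $\mathcal K$ at which, with $\hat s_j=\sign\hat c_j$,
\[
Q(\hat u_j)=\hat s_j,\qquad\re\big(\overline{\hat s_j}\,Q'(\hat u_j)\big)=0,\qquad|d_j-\hat s_j|\le r,\qquad|\im(\overline{\hat s_j}\,c_j)|\le r .
\]
\end{lemma}
\begin{proof}
Let $F_j(u)=c_jH(u-u_j)+E_j(u)$. We drop the index $j$. By \eqref{taylor},
\[
|F(\hat u)-c|\le\tau B/200+0.99r\le r,
\]
so $|F(\hat u)|>1$. Put $\hat s=\sign F(\hat u)$. The angle $\vartheta$ between $\hat s$ and $c$ is acute, and $|\sin\vartheta|\le r/|c|\le0.01$. Define a continuous map on $\mathcal K$ by
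\[
d^+=c-F(\hat u)+\hat s,\qquad h^+=h+\frac{\re(\overline{\hat s}\,F'(\hat u))}{\tau|c|}.
\]
Then $|d^+-\hat s|\le r$, so $|d^+|\le A$. Also
\begin{equation}\label{hplus}
|c|h^+=|c|h\big[1-(1-\iota(h))\cos\vartheta\big]+\re\big(\overline{\hat s}\,E'(\hat u)\big)/\tau .
\end{equation}
The bracket lies between $0$ and $h^2/6+\sin^2\vartheta\le0.01$, so $|c||h^+|\le B$. By Brouwer's theorem the map has a fixed point. There $\hat c=F(\hat u)-\hat s$, which has sign $\hat s$. The claims follow because $Q=F-\hat cH(\cdot-\hat u)$ and $H'(0)=0$.
\end{proof}

\subsubsection{Showing $Q$ is a Dual Certificate}
From now on we work at this fixed point. In the far region we use the following consequence of \eqref{Dj}:
\begin{equation}\label{far}
|Q(\hat u_j+v)|\le A|H(v)|+B\sup_{|\xi-v|\le0.01}|H'(\xi)|+|E_j(\hat u_j+v)| .
\end{equation}

\begin{lemma}[Near Region]\label{lem:near}
Let $\tau v_0^2\le1$. Suppose that $|E_j'|$ and $|E_j''|$ at $\hat u_j+v$ are at most $\mathcal E(|v|)$ for $|v|\le v_0$, where $\mathcal E$ is convex and nondecreasing. Put
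\[
\alpha=\frac\tau2-\frac{\tau_4v_0^2}{24}-\frac{r\tau}2-B\tau_4\Big(\frac{v_0}6+\frac1{200}\Big)-\frac{2\mathcal E(0)+\mathcal E(v_0)}6,\qquad
\beta=\frac{r\tau v_0}2+\frac r{100}+\mathcal E(v_0).
\]
If $\beta^2<\frac32\alpha$, then $|Q(\hat u_j+v)|<1$ for $0<|v|\le v_0$.
\end{lemma}
\begin{proof}
Drop the index, and rotate so that $\hat s=1$. The function
\[
P(v)=Q(\hat u+v)-H(v)=(d-1)H(v)+c\,[H(v+h)-H(v)]+E(\hat u+v)
\]
has $P(0)=0$ and $\re P'(0)=0$. By Lemma~\ref{lem:fix} and \eqref{taylor},
\[
|P''(v)|\le r\tau+B\tau_4(|v|+0.01)+\mathcal E(|v|),\qquad|\im P'(v)|\le r\tau|v|+r/100+\mathcal E(|v|).
\]
Convexity gives $\int_0^v(v-x)\mathcal E(x)\,dx\le v^2(2\mathcal E(0)+\mathcal E(v_0))/6$ for $0\le v\le v_0$. Integrating and using \eqref{taylor} again, we find
\[
0\le1-\tau v^2\le\re Q\le1-\alpha v^2,\qquad|\im Q|\le\beta|v|.
\]
Since $\alpha v^2\le\frac12$, it follows that $|Q|^2\le1-(\frac32\alpha-\beta^2)v^2$.
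\end{proof}

\begin{lemma}[Hann and Jackson Windows]\label{lem:num}
Let $c_{\min}\ge50$. In case (a) of Theorem~\ref{thm:fixed}, assume $\omega\le1/160$ and take $r=0.061$. In case (b), assume $\omega\le3/320$ and take $r=0.023$. Then $B\le0.467$, Lemma~\ref{lem:fix} applies, and $|Q|<1$ off the points $\hat u_j$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:kernel}.\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:fixed}}
By Appendix~\ref{app:noise}, with probability at least $1-n^{-2}$ we have $\omega\le2\gamma_0$ in case (a) and $\omega\le3\gamma_0$ in case (b). After division by $\lambda$, Lemma~\ref{lem:num} applies. By Proposition~\ref{prop:kkt}, the constructed measure is the unique minimizer. Finally $A\le1.07$ and $B/(2\pi m)\le0.075/n$. \qed

\subsubsection{Windows with Exponentially Small Sidelobes}
For the remaining upper bounds we need profiles that are nearly flat on $[-b,b]$ and whose kernels are very small beyond the separation distance.

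\begin{lemma}[The Windows]\label{lem:win}
Let $b,\eta\in(0,1)$ and $0<\theta<\Theta(b)$. For all large $R$ there are smooth profiles $\phi_R$, with uniformly bounded first derivatives, that converge uniformly as $R\to\infty$ to a profile $\phi_\infty$ with
\[
\phi_\infty(0)>0,\qquad\phi_\infty\le\frac{1+\eta}{2b},\qquad\Big\|\phi_\infty-\frac1{2b}1_{[-b,b]}\Big\|_{L^1}\le\eta .
\]
For $l\le3$ and a constant $C$ independent of $R$, their kernels satisfy
\[
|H^{(l)}(u)|\le C(1+|u|)^{-2}\quad(u\in\R),\qquad|H^{(l)}(u)|\le Ce^{-\theta R}u^{-2}\quad(|u|\ge R-1).
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:ext}.\end{proof}

\begin{lemma}[Recovery and Linearization]\label{lem:lin}
Fix such a family and $\Lambda\ge1/b$. There is $\delta_0\in(0,\frac14)$, depending only on $\Lambda$, such that for every $\delta\in(0,\delta_0]$ there are $L\ge2$ and $R_0$ with the following property. Let $R=2\pi m\Delta\ge R_0$ and use the profile $\phi_R$. Suppose that the separation is at least $\Delta$, and that
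\[
c_{\min}>(1+3\delta)\lambda,\qquad\omega\le(1-\delta)\lambda,\qquad\omega_j:=\max_{l\le2}\sup_{|u-u_j|\le L}|W^{(l)}(u)|\le\delta\lambda\quad\text{for all }j .
\]
Then the minimizer of \eqref{prog} is unique, has exactly $k$ atoms, and satisfies
\begin{equation}\label{lin}
\tau|c_j|(\hat u_j-u_j)=\re\big(\overline{\sign c_j}\;W'(u_j)\big)+O\big(\lambda e^{-\theta R}+\omega_j^2/\lambda\big),
\end{equation}
with a constant that depends only on the family.
\end{lemma}
\begin{proof}
Let $\lambda=1$ and $r=3\delta$. For large $R$ we have $\phi_R\le\Lambda$. Hence $\tau\ge1/(12\Lambda^2)$, and $|H(v)|\le1-c_\Lambda$ for $|v|\ge1$, with some $c_\Lambda>0$. For small $\delta_0$ we get $100B\le1<c_{\min}$. The right side of \eqref{inter} is $O(R^{-2})$, so it is at most $\delta/3$ if $R_0$ is large. Thus Lemma~\ref{lem:fix} applies.

In Lemma~\ref{lem:near} take $v_0=1$ and $\mathcal E=2\delta$. Then $\alpha\ge11\tau/24-C_\Lambda\delta$ and $\beta\le4\delta$, which suffices for small $\delta_0$. If $|v|\ge1$ and $|u-u_j|\le L$, then \eqref{far} gives $|Q|\le(1+3\delta)(1-c_\Lambda)+B+2\delta$, which is less than $1$ for small $\delta_0$. At distance more than $L$ from all true points, it gives $|Q|\le CL^{-2}+1-2\delta/3$, which is less than $1$ for large $L$. Also $k\le2\pi m/R$, and $\phi_R$ is positive on a fixed neighbourhood of $0$. So Proposition~\ref{prop:kkt} applies for large $R_0$.

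For $|u-u_j|\le0.01$ and $l\le2$, the sidelobe bound and \eqref{Dj} give $|E_j^{(l)}-W^{(l)}|\le Ce^{-\theta R}$. Put $r_j=\omega_j+Ce^{-\theta R}$. At the fixed point, \eqref{hplus} reads
\[
\tau|c_j|h_j(1-\iota(h_j))\cos\vartheta_j=\re\big(\overline{\hat s_j}\,E_j'(\hat u_j)\big).
\]
Hence $h_j=O(r_j/|c_j|)$. Since $\hat s_j=\sign(c_jH(h_j)+E_j(\hat u_j))$, we also have $\vartheta_j=O(r_j/|c_j|)$. Now replace $(1-\iota)\cos\vartheta_j$ by $1$, $\hat s_j$ by $\sign c_j$, and $E_j'(\hat u_j)$ by $W'(u_j)$. The total error is $O(e^{-\theta R}+r_j^2/|c_j|)$. As $|c_j|>1$, this proves \eqref{lin}.
\end{proof}

\subsubsection{Proof of the Upper Bound Parts of Theorems~\ref{thm:trade} and~\ref{thm:eff}}
Suppose $\lambda\asymp\gamma_0$, and divide \eqref{lin} by $2\pi m\tau|c_j|\sqrt{\CRB_j}=\tau\sigma m/(\sqrt2\|t\|)\asymp\sigma/\sqrt n$. On the event that Lemma~\ref{lem:lin} applies,
\begin{equation}\label{clt}
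\frac{\hat f_j-f_j}{\sqrt{\CRB_j}}=\varsigma\,\xi_j+O\big(e^{-\theta R}\sqrt{\log n}\big)+O\Big(\frac{n\omega_j^2}{\sigma^2\sqrt{\log n}}\Big),\qquad
\varsigma^2=\frac{\|t\|^2\sum_tt^2z(t)^2}{\tau^2m^4},
\end{equation}
where $\xi_j$ is standard normal. By Appendix~\ref{app:noise}, $\E\omega_j^2=O(\sigma^2/n)$, so the last term tends to zero in probability, uniformly. The quantity $\varsigma^2$ is bounded, and as $n,R\to\infty$ it tends to
\[
\frac{2\int s^2\phi_\infty^2}{3(\int s^2\phi_\infty)^2}.
\]
As $\eta\to0$, this tends to its value for the uniform density on $[-b,b]$, which is $b^{-3}$.

\emph{Theorem~\ref{thm:trade}.} We have $\|z\|_2^2\le2\Lambda^2/n$. By \eqref{tail}, there is $K$ depending only on $\Lambda$ such that $\lambda=K\gamma_0$ satisfies $\omega\le\delta_0\lambda$ with probability $1-o(1)$. On this event, Lemma~\ref{lem:lin} applies with $\delta=\delta_0$ to every signal with $c_{\min}\ge2\lambda$.

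For (i), put $\theta=1-\epsilon/(4\pi)$ and take $b$ so small that $\Theta(b)>\theta$. If $R\ge R_0$, the bound follows from \eqref{clt}. If $R<R_0$, it follows from Theorem~\ref{thm:fixed}(a).

For (ii), let $\kappa>1/(4\pi)$. Take $\Lambda=2/b_\kappa$, any $b\in(b_\kappa/2,b_\kappa)$, and $\theta\in(\frac1{4\pi\kappa},\Theta(b))$. Since $R\sim2\pi n\Delta_n$, we have $e^{-\theta R}\sqrt{\log n}\to0$. Therefore $\limsup V_n\le\lim\varsigma^2$. Letting $\eta\to0$ and then $b\uparrow b_\kappa$ gives $\limsup V_n\le b_\kappa^{-3}$. The constant $C_\kappa=2K$ does not change in these limits.

\emph{Theorem~\ref{thm:eff}.} Take $b$ close to $1$, $\eta$ close to $0$, and any $\theta\in(0,\Theta(b))$. For large $n$ we then have $\|z\|_2\le(1+\epsilon/4)/\sqrt N$. By \eqref{tail} with $J=\lceil n\log n\rceil$, with probability $1-o(1)$,
\[
\omega\le(1+\epsilon/2)\sigma\sqrt{\log n/N}.
\]
By \eqref{local}, $\E\max_j\omega_j=O(\sigma\sqrt{\log(k_n+2)/n})=o(\lambda)$. So Lemma~\ref{lem:lin} applies with probability $1-o(1)$ for a small $\delta=\delta(\epsilon)$. Both remainders in \eqref{clt} vanish in the limit. Letting $b\to1$ and $\eta\to0$ slowly enough with $n$ gives $\varsigma\to1$. \qed

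\section{Proof of the Lower Bounds}
We test the estimator on signals with zero, one and two sinusoids. The first test forces $\lambda$ to be large. The second gives the variance. The third shows that a large $\lambda$ creates a bias proportional to the sidelobes of the window.

\subsection{Three Necessary Conditions}
Let $(z,\lambda)$ have inflation at most $V<\infty$. Scaling both, we may assume $\sum z(t)=1$. Put
\[
\bar t=\sum_ttz(t),\qquad g(t)=(t-\bar t)z(t),\qquad\rho=\sum_ttg(t)=\sum_t(t-\bar t)^2z(t),\qquad G(f)=\sum_tg(t)e^{-2\pi ift}.
\]
We have $\rho>0$, because for a window supported at one point a nonzero minimizer is never unique.

\begin{lemma}\label{lem:nec}
With an absolute constant $c>0$:
\begin{enumerate}
\item[(a)] $\lambda\ge c\gamma_0$;
\item[(b)] $V\ge\|g\|_2^2\|t\|^2/\rho^2$;
\item[(c)] $\lambda|G(f)|\le4\sqrt2\,\sigma\rho\sqrt V/\|t\|$ whenever $\Delta\le|f|\le\frac12$.
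\end{enumerate}
\end{lemma}
\begin{proof}
(a) For the zero signal, Proposition~\ref{prop:kkt} gives $\P(\omega\le\lambda)\ge p_0$, where $\omega=\sup_f|\sum_tz(t)w(t)e^{-2\pi ift}|$. The mean of a seminorm of a centred Gaussian vector is at most an absolute constant times its median \cite[Section 3.1]{LeT}. So $\E\omega\le C\lambda$.

Extend $w$ to an independent identically distributed sequence on $\mathbb Z$, and regard $\E\omega$ as a function $\mathcal M(z)$ of a finitely supported real sequence. It is convex and invariant under shifts and sign changes. It is therefore nondecreasing in each $|z(t)|$. The average of the shifts of $z$ by $-2n,\dots,2n$ equals $1/(4n+1)$ on $[-n,n]$. Hence $\mathcal M(z)\ge\mathcal M(1_{[-n,n]})/(4n+1)$. The $N$ discrete Fourier coefficients of $w$ are independent with variance $N\sigma^2$, so this is at least $c\gamma_0$.

\smallskip
For (b) and (c) we first linearize the optimality conditions. Use the centred atoms $\a_f(t)=e^{2\pi if(t-\bar t)}$, their derivatives $\a'_f$ in $f$, and the form $\langle x,x'\rangle=\sum_tz(t)x(t)\overline{x'(t)}$. Then
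\[
\langle\a_f,\a_f\rangle=1,\qquad\langle\a_f,\a_f'\rangle=0,\qquad\langle\a_f',\a_f'\rangle=4\pi^2\rho=:\tau_z .
\]
Let $k\in\{1,2\}$ and $|s_j|=1$. Let the $f_j$ be $\Delta$-separated, and suppose that the Gram matrix of the $\a_{f_j}$ is invertible. Put $\beta_*=\sigma\sqrt V/(\sqrt2\pi\|t\|)$. Let $\Omega$ be the set of $w$ for which there are $\alpha_j\in\C$ and $\beta_j\in[-\beta_*,\beta_*]$ such that
\begin{equation}\label{system}
\mathbf r=w+\sum_j(\alpha_j\a_{f_j}+\beta_js_j\a'_{f_j})\quad\text{satisfies}\quad\langle\mathbf r,\a_{f_j}\rangle=\lambda s_j,\quad\re\langle\mathbf r,s_j\a'_{f_j}\rangle=0\quad\text{for all }j.
\end{equation}
We claim that $\P(\Omega)\ge1-k(1-p_0)$.

Consider the signals $T\sum_js_j\a_{f_j}$ for large integers $T$. For each $T$, with probability at least $1-k(1-p_0)$, the fitted signal is $\sum_j\hat c_j\a_{\hat f_j}$ with $|\hat f_j-f_j|\le\beta_*/T$. With at least the same probability this happens for infinitely many $T$. Fix such a $w$. The residual is
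\[
\mathbf r_T=w+\sum_j(Ts_j-\hat c_j)\a_{\hat f_j}+\sum_jTs_j(\a_{f_j}-\a_{\hat f_j}).
\]
By Proposition~\ref{prop:kkt}, $\langle\mathbf r_T,\a_{\hat f_j}\rangle=\lambda\sign\hat c_j$. Moreover $|\langle\mathbf r_T,\a_f\rangle|$ is maximal at $\hat f_j$, so $\re\langle\mathbf r_T,\sign(\hat c_j)\a'_{\hat f_j}\rangle=0$. The last sum in $\mathbf r_T$ is bounded and the Gram matrix is invertible, so the first equations show that $Ts_j-\hat c_j$ is bounded. Along a subsequence, $Ts_j-\hat c_j\to\alpha_j$, $T(f_j-\hat f_j)\to\beta_j$ and $\sign\hat c_j\to s_j$. In the limit we obtain \eqref{system}, which proves the claim.

\smallskip
(b) For $k=1$, \eqref{system} gives $\tau_z\beta_1=-\re\langle w,s_1\a'_{f_1}\rangle$. The right side is a centred Gaussian with standard deviation $\sqrt2\pi\sigma\|g\|_2$. Since $\P(\Omega)\ge p_0$, we get $2\sqrt2\pi\sigma\|g\|_2\le\tau_z\beta_*$, which is (b).

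\smallskip
(c) Take $f_1=0$ and $f_2=f$. Put $\varkappa=\langle\a_0,\a_f\rangle$ and $D=\langle\a_f,\a_0'\rangle$. Then
\[
|D|=|\langle\a_f',\a_0\rangle|=2\pi|G(f)|\le\sqrt{\tau_z}.
\]
If $|\varkappa|=1$, then $\a_f$ is a multiple of $\a_0$ on the support of $z$, and $D=0$. So assume $|\varkappa|<1$. Take $s_1=1$, and choose $s_2$ with $s_2D=\pm|D|$, the sign being such that $|\re((s_2-\varkappa)D)|\ge|D|$.

The set $\Omega$ is convex and has probability greater than $\frac12$. It therefore meets $-\Omega$, and so contains $w=0$. For $w=0$, eliminating $\alpha_1$ from the two complex equations in \eqref{system} gives
\[
\big|(1-|\varkappa|^2)\alpha_2-\lambda(s_2-\varkappa)\big|\le2\beta_*|D|.
\]
The real equation for $j=1$ gives $|\re(\alpha_2D)|\le2\tau_z\beta_*$. Together these yield
\[
\lambda|D|\le2\tau_z\beta_*+2\beta_*|D|^2\le4\tau_z\beta_*,
\]
which is (c).
\end{proof}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:trade}(i)}
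Lemma~\ref{lem:nec}(b) and the Cauchy--Schwarz inequality give $V\ge1$. Next we use the sharp Remez inequality \cite{TY}. It states that a polynomial of degree $\ell$, bounded by $1$ on the unit circle outside a set of length $s<2\pi$, is bounded on the whole circle by $T_\ell(\sec(s/4))$. Here $T_\ell$ is the Chebyshev polynomial. We take $\ell=2n$ and $s=4\pi\Delta$, and note that $T_{2n}(\sec\pi\Delta)\le e^{2n\tan\pi\Delta}$. With Bernstein's inequality,
\[
\rho=\frac{|G'(0)|}{2\pi}\le n\max|G|\le ne^{2n\tan\pi\Delta}\max_{\Delta\le|f|\le1/2}|G(f)|.
\]
Insert parts (a) and (c) of Lemma~\ref{lem:nec}, cancel $\rho$, and use $\|t\|^2\ge2n^3/3$. The result is
\[
V\ge c\,e^{-4n\tan\pi\Delta}\log n .
\]
If $\Delta\le\min(\frac14,n^{-1/3})$, then $n\tan\pi\Delta\le\pi n\Delta+C$, and the claim follows. Otherwise $e^{-4\pi n\Delta}\log n$ is bounded, and $V\ge1$ suffices. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:trade}(ii)}
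The cases $\kappa<1/(4\pi)$ and $\kappa=\infty$ follow from (i). For the others we use the following lemma.

\begin{lemma}\label{lem:max}
Let $b\in(0,1)$. There is a function $U$, negative at all real $x$ with $|x|>b$, with the following property. Let $\Gamma$ be entire of exponential type at most $R$. If $|\Gamma|\le C$ on $\R$ and $|\Gamma(x)|\le Ce^{-R\Theta(b)}$ for real $|x|\ge1$, then $|\Gamma|\le Ce^{RU}$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:ext}.\end{proof}

Let $1/(4\pi)\le\kappa<\infty$, and suppose that inflation at most $V<\infty$ is achieved along a subsequence. It suffices to prove $1/V\le b_\kappa^3$. At $\kappa=1/(4\pi)$, where $b_\kappa=0$, this is a contradiction, as required. Define the signed measures
\[
\nu_n=\frac1{\sqrt n\,\|g\|_2}\sum_tg(t)\,\delta_{t/n}.
\]
Their total variations are at most $\sqrt3$, so we may assume that they converge weakly to a measure $\nu$. For continuous $\chi$ we have $|\int\chi\,d\nu_n|^2\le n^{-1}\sum_t|\chi(t/n)|^2$. Hence $\nu$ has a density of $L^2$ norm at most $1$.

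Put $R=2\pi n\Delta_n\sim2\pi\kappa\log\log n$. Lemma~\ref{lem:nec}(a),(c) and $\rho\le\|t\|\|g\|_2$ show that the Fourier transform satisfies
\[
|\hat\nu_n(\xi)|\le C\sqrt{V/\log n}\qquad(R\le|\xi|\le\pi n).
\]
Fix $b\in(b_\kappa,1)$ and $\eta>0$ with $(1+\eta)\Theta(b)<1/(4\pi\kappa)$. Let $\psi$ be a smooth probability density supported in $(-\eta,\eta)$, and put
\[
\Gamma_n(x)=\frac1{2\pi}\int_{-R}^R\hat\nu_n(\xi)\hat\psi(\xi)e^{i\xi x}\,d\xi .
\]
Since $\hat\psi$ decays rapidly, on $\R$ we have $|\Gamma_n|\le C$ and $|\Gamma_n-\nu_n*\psi|\le C/\sqrt{\log n}$, with $C$ independent of $n$. Now $\nu_n*\psi$ vanishes for $|x|\ge1+\eta$, and $1/\sqrt{\log n}\le e^{-(1+\eta)R\Theta(b)}$ for large $n$. So Lemma~\ref{lem:max} applies to $x\mapsto\Gamma_n((1+\eta)x)$, which has type at most $(1+\eta)R$. It shows that $\Gamma_n(x)\to0$ for $|x|>(1+\eta)b$, and hence that $\nu*\psi=0$ there.

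Letting $\eta\to0$ and $b\downarrow b_\kappa$, we conclude that $\nu$ is supported in $[-b_\kappa,b_\kappa]$. Finally, by Lemma~\ref{lem:nec}(b) and the Cauchy--Schwarz inequality,
\[
\frac1V\le\frac{n^3}{\|t\|^2}\Big(\int s\,d\nu_n\Big)^2\longrightarrow\frac32\Big(\int s\,d\nu\Big)^2\le\frac32\int_{-b_\kappa}^{b_\kappa}s^2\,ds=b_\kappa^3 .\qquad\qed
\]

\subsection{Proof of the Last Assertion of Theorem~\ref{thm:eff}}
This is the classical detection bound for orthogonal signals. Let $c_1>0$, and draw $f_1$ uniformly from $\{l/N:0\le l<N\}$. Under pure noise the likelihood ratio is $\mathcal L=N^{-1}\sum_le^{x\xi_l-x^2/2}$, where the $\xi_l$ are independent standard normals and $x^2=2(1-\epsilon)^2\log n$. Take $q\in(1,2]$ with $q(1-\epsilon)^2<1$. For independent centred variables, $\E|\sum X_l|^q\le2\sum\E|X_l|^q$ \cite{BE}. Hence
\[
\E|\mathcal L-1|^q\le CN^{1-q}e^{q(q-1)x^2/2}\to0,
\]
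and the total variation distance between the two laws tends to zero. \qed

\section{Conclusions}
Weighted atomic norm regularization identifies the number of frequencies at separation $1.5/n$, at the optimal order of signal-to-noise ratio, and at any dynamic range. Its logarithmic loss against the CRB is a bias caused by the regularization, and it cannot be tuned away until $n\Delta$ passes $\frac1{4\pi}\log\log n$. Beyond that point the best asymptotic efficiency is exactly $b_\kappa^3$. It remains open whether some window achieves exact support recovery at every separation at which noiseless recovery is guaranteed.

\appendix
\section{Hann and Jackson Kernels}\label{app:kernel}
We prove Lemma~\ref{lem:num}. In both cases we take $\mathcal E(v)=\omega+(A+B)S(v)$, with $S$ as in \eqref{inter}. The envelopes $\bar H$ below are convex, so $S$ is convex and nondecreasing on $[0,R'/2]$.

\subsection{Hann Kernel}
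Here $\phi(s)=\cos^2(\pi s/2)$, $R\ge3\pi$ and $R'=9.4$. Direct integration gives
\[
H(u)=\frac{\pi^2\sin u}{u(\pi^2-u^2)},\qquad\tau=\frac13-\frac2{\pi^2}=0.13069\ldots,\qquad\tau_4=\frac15-\frac4{\pi^2}+\frac{24}{\pi^4}\le0.0411 .
\]
Thus $A=1.061$, $B\le0.467$ and $A+B\le1.528$. The product formula for the sine shows that $H$ decreases on $[0,2\pi]$. Beyond $2\pi$ we have $|H|\le1/(6\pi)$. By Cauchy--Schwarz, $H'(v)^2\le\tau(1-H(2v))/2$, so $|H'|\le0.263$.

\emph{The envelope.} For $u>\pi$ put
\[
\mathsf g=\frac{\pi^2}{u(u^2-\pi^2)},\qquad p_i=(u-\pi)^{-i}+u^{-i}+(u+\pi)^{-i},\qquad p=p_1,\qquad\bar H=(1+p^2)\,\mathsf g .
\]
The function $\bar H$ is completely monotone, and so decreasing and convex. Since $H=-\im(\mathsf ge^{iu})$, we have $|H^{(l)}|\le|(i+d/du)^l\mathsf g|$. For $l=1,2,3$, the squares of these bounds divided by $\mathsf g^2$ are
\[
1+p^2,\qquad(1-p^2-p_2)^2+4p^2,\qquad(1-3p^2-3p_2)^2+(3p-p^3-3pp_2-2p_3)^2 .
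\]
So $\bar H$ dominates $|H|$ and $|H'|$ on $(\pi,\infty)$. For $u\ge7.2$ we have $p\le0.482$ and $p_2\le0.09$, and all three bracketed quantities are nonnegative. The second expression is then at most $(1+p^2)^2$. As $p_2\ge p^2/3$, the third is at most
\[
(1-4p^2)^2+(3p-2p^3)^2=1+p^2+4p^4+4p^6\le(1+p^2)^2 .
\]
Hence $\bar H$ also dominates $|H''|$ and $|H'''|$ on $[7.2,\infty)$.

\emph{The sums.} We have $\bar H(7.2)\le0.0403$, $\bar H(9.4)\le0.015$ and $\bar H(11.6)\le0.0074$. Since $u^3\bar H(u)$ decreases, $\bar H(u)\le10.6u^{-3}$ for $u\ge16.6$. It follows that $S(0)\le0.0352$ and $S(2.2)-\bar H(7.2)\le0.013$. By convexity,
\[
S(v)-\bar H(9.4-v)=\sum_{i\ge1}\big[\bar H(9.4i+v)+\bar H(9.4(i+1)-v)\big]
\]
is nonincreasing on $[0,4.7]$. Therefore $S(v)\le\bar H(9.4-v)+0.013$ on $[2.2,4.7]$.

\emph{Near region.} We obtain $\mathcal E(0)\le0.0601<0.99r$, so Lemma~\ref{lem:fix} applies. Also $\mathcal E(2.2)\le0.0877$. With $v_0=2.2$, this gives $\alpha\ge0.011$ and $\beta\le0.1$, so Lemma~\ref{lem:near} applies.

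\emph{Far region.} For $|v|\ge2.2$, \eqref{inter} and \eqref{far} give
\[
|Q|\le1.061|H(v)|+1.528\,\bar H(9.4-v_*)+0.149 .
\]
By monotonicity, evaluation at the endpoints yields the following upper bounds.
\begin{center}
\begin{tabular}{lcccc}\toprule
Range of $|v|$&$[2.2,2.4]$&$[2.4,3.1]$&$[3.1,4.1]$&$[4.1,\infty)$\\\midrule
$|H(v)|$&0.722&0.676&0.510&0.284\\
$\bar H(9.4-v_*)$&0.046&0.071&0.163&0.338\\
$|Q|$&0.986&0.975&0.940&0.967\\\bottomrule
\end{tabular}
\end{center}

\subsection{Jackson Kernel}
Here $M\ge65$, $R\ge5\pi$ and $R'=15.68$, and
\[
H(u)=\varepsilon(u)^4\sin^4(u/4),\qquad\varepsilon(u)=1/|M\sin(u/4M)|.
\]
The measure $\phi$ is the law of a sum of four independent centred discrete uniform variables. Hence $\tau=(1-M^{-2})/12\ge0.0833$ and $\tau_4\le3\tau^2\le1/48$. Thus $A=1.023$, $B\le0.277$ and $A+B\le1.3$.

The first three derivatives of $\sin^4(u/4)$ are bounded by $\frac38,\frac14,\frac3{16}$. Those of $\varepsilon^4$ are bounded by $\varepsilon^5,\frac54\varepsilon^6,\frac{15}8\varepsilon^7$. By Leibniz's rule, $|H^{(l)}|\le\varepsilon^4$ for $l\le1$ if $\varepsilon\le\frac58$, and for $l\le3$ if $\varepsilon\le\frac13$. At circular distance $x$ from $0$ we have $\varepsilon^2\le16/x^2+0.6/M^2$. So the two conditions hold for $x\ge7.84$ and $x\ge12.68$, respectively, and
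\[
\varepsilon^4\le1.01(4/x)^4+37/M^4 .
\]
As $k\le0.8M$, the bound \eqref{inter} holds with $\bar H(x)=1.01(4/x)^4$ once $0.0002$ is added to $S$. With this convention,
\[
S(0)\le0.0095,\qquad S(3)\le0.0132,\qquad S(7.84)\le0.071 .
\]
Then $\mathcal E(0)\le0.0218<0.99r$ and $\mathcal E(3)\le0.0266$. With $v_0=3$ we get $\alpha\ge0.018$ and $\beta\le0.03$, so Lemmas~\ref{lem:fix} and~\ref{lem:near} apply.

The kernel decreases on $[0,4\pi]$ and is at most $0.011$ at larger circular distances. So $|H|\le H(3)\le0.683$ in the far region. Also $|H'|\le\sqrt\tau\le0.289$. Hence \eqref{far} gives
\[
|Q|\le1.023\cdot0.683+0.277\cdot0.289+0.0094+1.3\cdot0.071<0.89 .\qquad\qed
\]

\section{Bounding the Dual Atomic Norm of Gaussian Noise}\label{app:noise}
We use a grid argument, as in \cite{BTR}. By Bernstein's inequality, the maximum of $|W|$ over $J>\pi n$ equispaced frequencies is at least $(1-\pi n/J)\omega$. Each value of $W$ is a circular Gaussian of variance $\sigma^2\|z\|_2^2$. Therefore
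\begin{equation}\label{tail}
\P(\omega>x)\le J\exp\Big(-\frac{(1-\pi n/J)^2x^2}{\sigma^2\|z\|_2^2}\Big).
\end{equation}
The Hann window has $\|z\|_2^2=3/(4(n+1))$, and we take $x=2\gamma_0$. The Jackson window has $\|z\|_2^2\le z(0)=\frac2{3M}+\frac1{3M^3}\le1.334/n$, and we take $x=3\gamma_0$. With $J=32n$, the bound in both cases is at most $32n^{-10/3}$, which is at most $n^{-2}$ for $n\ge14$.

For the local noise in Lemma~\ref{lem:lin}, note that $\omega_j\le2\sum_{l\le3}\int_{|u-u_j|\le L}|W^{(l)}(u)|\,du$. Each $W^{(l)}(u)$ is a circular Gaussian of variance at most $\sigma^2\|z\|_2^2$. So $\omega_j$ has sub-Gaussian norm at most $CL\sigma\|z\|_2$, and
\begin{equation}\label{local}
\E\omega_j^2\le CL^2\sigma^2\|z\|_2^2,\qquad\E\max_j\omega_j\le CL\sigma\|z\|_2\sqrt{\log(k+2)} .
\end{equation}

\section{Proofs of Lemmas~\ref{lem:max} and~\ref{lem:win}}\label{app:ext}
Both proofs rest on one function. For $\im\zeta\ge0$ define
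\[
\Psi(\zeta)=\int_0^\zeta\sqrt{\frac{s^2-b^2}{s^2-1}}\,ds,\qquad U(\zeta)=U(\bar\zeta)=\im\Psi(\zeta).
\]
We use the principal square root, which is analytic in the open upper half-plane. On the real line,
\[
U(x)=\begin{cases}0,&|x|\le b,\\[2pt]-\int_b^{|x|}\sqrt{(s^2-b^2)/(1-s^2)}\,ds,&b\le|x|\le1,\\[2pt]-\Theta(b),&|x|\ge1.\end{cases}
\]
The upward derivative of $U$ on $\R$ is $\re\Psi'\ge0$, and it vanishes for $b<|x|<1$. Hence $U$ is subharmonic on $\C$ and harmonic off the set $X=[-b,b]\cup\{x\in\R:|x|\ge1\}$. Since $\Psi'=1+O(\zeta^{-2})$ at infinity, $U(\zeta)=|\im\zeta|+O(1)$. The singularities of $\Psi'$ are of inverse square root type, so $|U(\zeta)-U(\zeta')|\le C|\zeta-\zeta'|^{1/2}$ for $|\zeta-\zeta'|\le1$.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
By the Phragm\'en--Lindel\"of theorem, $|\Gamma(\zeta)|\le Ce^{R|\im\zeta|}$. So $\log|\Gamma/C|-RU$ is bounded above. It is subharmonic off $X$ and nonpositive on $X$. The extended maximum principle, which allows the single exceptional boundary point $\infty$ \cite[Section 3.6]{Ra}, shows that it is nonpositive everywhere.
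\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:win}]
Fix $\theta'\in(\theta,\Theta(b))$, and $\epsilon>0$ with $(1-\epsilon)\Theta(b)>\theta'$. Put $R_1=(1-\epsilon)R$. All constants below are independent of $R$ and of the point $x_0\in[-b,b]$.

\emph{Step 1: an entire function with growth $U$.} We use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}. If $\varphi$ is subharmonic on $\C$ and $\int|F_0|^2e^{-\varphi}<\infty$, then $\bar\partial F_1=F_0$ has a solution with
\[
\int|F_1|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|F_0|^2e^{-\varphi}.
\]
Let $\chi$ be a standard smooth cutoff, supported in $|\zeta-x_0|\le R^{-2}$ and equal to $1$ on the concentric disc of half the radius. Take $\varphi=R_1U$ and $F_0=\bar\partial\chi/(\zeta-x_0)$. We have $\varphi(x_0)=0$, and $\varphi$ oscillates by $O(1)$ on every disc of radius $R^{-2}$. So the right side above is $O(R^4)$. The function $F=\chi-(\zeta-x_0)F_1$ is entire, and $F(x_0)=1$. The sub-mean value inequality on discs of radius $R^{-2}$ gives
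\[
|F(\zeta)|^2\le CR^8(1+|\zeta|)^6e^{R_1U(\zeta)} .
\]

\emph{Step 2: a peak at $x_0$.} Let $J=\lfloor\epsilon R/2\rfloor$ and $\operatorname{sinc}x=\sin x/x$, and put
\[
P(\zeta)=F(\zeta)\overline{F(\bar\zeta)}\,\operatorname{sinc}^{2J}(\zeta-x_0).
\]
This function has exponential type at most $R_1+2J\le R$, and $P(x_0)=1$. For real $x$,
\begin{equation}\label{peak}
0\le P(x)\le CR^8(1+|x|)^{-6}e^{R_1U(x)}|\operatorname{sinc}(x-x_0)|^{2J-12}.
\end{equation}
Bernstein's inequality gives $|P'|\le CR^9$ on $\R$, so $\int_{-1}^1P\ge cR^{-9}$. Let $\pi_{x_0}$ be the probability measure on $[-1,1]$ with density proportional to $P$. By \eqref{peak} and $U\le0$ on $\R$, its mass outside any fixed neighbourhood of $x_0$ tends to zero, uniformly in $x_0$.

By the Paley--Wiener theorem, for $l\le3$ the Fourier transform of $x^lP(x)$ vanishes at $|u|\ge R$. For such $u$, the Fourier integral over $[-1,1]$ is minus the integral over $|x|>1$. So \eqref{peak} gives, for large $R$,
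\[
|\hat\pi_{x_0}^{(l)}(u)|\le CR^{17}e^{-R_1\Theta(b)}\le e^{-\theta'R}\qquad(|u|\ge R,\ l\le3).
\]

\emph{Step 3: averaging and smoothing.} Average $\pi_{x_0}$ over $\lceil R\rceil$ equally spaced points $x_0$ of $[-b,b]$, and symmetrize. The resulting even probability measures $\Pi_R$ obey the same Fourier bound, and they converge weakly to the uniform law on $[-b,b]$.

Take $\varrho<1$ close to $1$, with $\varrho\theta'>\theta$. Let $\psi$ be a smooth even probability density supported in $(\varrho-1,1-\varrho)$. Let $\phi_R$ be the convolution of $\psi$ with the image of $\Pi_{\varrho(R-1)}$ under $x\mapsto\varrho x$. Its kernel is
\[
H(u)=\hat\Pi_{\varrho(R-1)}(\varrho u)\,\hat\psi(u).
\]
Both kernel bounds follow from Leibniz's rule and the rapid decay of $\hat\psi$. Also $|\phi_R'|\le\max|\psi'|$, and $\phi_R$ converges uniformly to the convolution of $\psi$ with the uniform density on $[-\varrho b,\varrho b]$. This limit has the stated properties when $\varrho$ is close enough to $1$.
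\end{proof}

\end{document}
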